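\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\ep}{ep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\title{One cannot hear the irreversibility of a diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the diffusion process with generator
\[
L=\Delta_g+b
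\]
on a closed manifold, where $g$ is a smooth Riemannian metric and $b$ a smooth vector field. We prove that the spectrum of $L$ does not determine whether the process is reversible. Every closed manifold of dimension $d\ge2$ with a non-trivial circle action carries diffusions which have arbitrarily large entropy production and exactly the spectrum of a reversible diffusion. On the torus of dimension $d\ge3$, a non-reversible diffusion can have the spectrum of a Laplace--Beltrami operator. On $\Sph^2\times\Sph^1$, a reversible diffusion can be deformed isospectrally into non-reversible ones. In all these examples the spectra still agree after tilting by any closed one-form. In the opposite direction, the spectrum does detect irreversibility in dimension one and, if the metric is known, on flat tori and in negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the generator of a Markov process are the rates at which it relaxes to its stationary state. They are real when the process is reversible. For this reason non-real eigenvalues, which appear as oscillations of correlation functions, are used to detect the failure of detailed balance \cite{QQ} and to bound its strength from below \cite{BS,OIK}. This leads to a question in the spirit of Kac \cite{Kac}: \emph{does the spectrum of the generator determine whether the process is reversible?}

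For finite-state chains a real spectrum says little, because simple real eigenvalues stay real under small perturbations of the jump rates. On $\R^d$ the answer is negative. By Metafune, Pallara and Priola \cite{MPP}, the spectrum of an Ornstein--Uhlenbeck operator depends only on the eigenvalues of the drift matrix, so that a triangular drift cannot be distinguished from a diagonal one.

Neither mechanism applies to elliptic diffusions on closed manifolds. The second one uses a linear drift and its action on polynomials. The first one requires the perturbation to be small compared with all the spectral gaps at once. This fails already on the circle, where any non-gradient drift, however weak, leaves only finitely many eigenvalues on the real axis (Lemma \ref{l-circle}). There is also a geometric reason to expect a positive answer. In the wave trace formula \cite{DG}, the contribution of a closed geodesic $\gamma$ and of its reversal is multiplied by $\cosh(\frac12\oint_\gamma b)$, and this factor exceeds one unless the circulation vanishes. Arguments of this type yield the rigidity theorems of Guillemin and Kazhdan \cite{GK} in negative curvature and of Eskin \cite{Es} for periodic vector potentials.

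The known constructions of isospectral operators on closed manifolds do not decide the question. Sunada's method \cite{Su}, its version for connections \cite{Ku}, and the torus method of Gordon and Schueth \cite{Go,GS} produce pairs of self-adjoint operators. To our knowledge, no non-reversible elliptic diffusion on a closed manifold was known to have the spectrum of a reversible one.

In this article we show that the answer is negative in every dimension $d\ge2$. The simplest example is the pair
\begin{equation}\label{simple}
h\,\partial_1^2+\partial_2^2\,,\qquad \partial_1(h\,\partial_1\,\cdot\,)+\partial_2^2\,,\qquad h(x)=1+\tfrac12\cos(x_1+x_2)\,,
\end{equation}
on the two-dimensional torus. The first diffusion is not reversible, the second one is, and they have the same eigenvalues with the same multiplicities. Our results are the following.
\begin{itemize}
\item Such pairs exist on every closed manifold of dimension at least two with a non-trivial circle action, in particular on all spheres and tori. The entropy production can be made arbitrarily large while all the relaxation rates stay nearly fixed (Theorem \ref{t1}).
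\item On tori of dimension $d\ge3$, the reversible process can be the Brownian motion of a real-analytic metric. Thus one cannot even hear whether a drift is present (Theorem \ref{t2}).
\item A reversible diffusion can be deformed continuously into non-reversible ones without changing its metric or any of its eigenvalues (Theorem \ref{t3}).
\item The restrictions on the dimension in the first two results are optimal. If the metric is known, irreversibility is audible on flat tori and in negative curvature (Theorem \ref{t4}).
\end{itemize}
The processes in our examples also have the same large deviations for their winding numbers. Hence this second standard test for irreversibility fails together with the first one.

The three constructions share one scheme. We truncate the two generators in a suitable basis and identify the characteristic polynomials of the resulting matrices, by means of conjugations which are neither unitary nor uniformly bounded. The algebraic devices have classical antecedents. In the plane, differentiation turns an equation in non-divergence form into one in divergence form \cite[Section 13.2]{GT}. The exchange of two factors as a source of isospectrality is studied in \cite{De}. The spectrum of the Hill operator with potential $ae^{-ix}+a'e^{ix}$ depends only on the product $aa'$, see \cite{Ve}. The third construction is a complex version of the torus method of \cite{Go,GS}, in which the isometry attached to each Fourier mode is replaced by a complex rotation. What is new is their use to connect a reversible Markov generator with a non-reversible one. The positive results are obtained with the usual trace techniques.

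We do not know whether examples exist on every closed manifold of dimension $d\ge2$. Theorem \ref{t1} covers all surfaces of non-negative Euler characteristic, and the first open case is that of the remaining surfaces.

\section{Notation and Results}\label{sec2}

Throughout the article, $M$ is a smooth, compact, connected manifold without boundary, of dimension $d$.

\subsection*{The diffusion process}

A \emph{diffusion generator} on $M$ is an operator
\[
L=\Delta_g+b\,,
\]
where $\Delta_g$ is the Laplace--Beltrami operator of a smooth metric $g$ and $b$ is a smooth real vector field, acting as a derivation. In local coordinates, these are the operators $a^{ij}\partial_i\partial_j+c^i\partial_i$ with smooth real coefficients and $(a^{ij})$ positive definite. We call $g=(a^{ij})^{-1}$ the metric of $L$.

The process has a unique stationary probability measure $\pi$, which has a smooth positive density. Let $m$ be any smooth positive measure, and write $\pi=\rho\,m$. The decomposition of $L$ into its symmetric and antisymmetric parts in $L^2(\pi)$ is
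\begin{equation}\label{decomp}
Lu=\frac1\rho\,\Div_m\big(\rho\,\nabla^g u\big)+v\,u\,,\qquad \Div_m(\rho\,v)=0\,,
\end{equation}
where the vector field $v$ does not depend on $m$. Conversely, if \eqref{decomp} holds for a positive probability density $\rho$, then $\rho\,m$ is stationary. The \emph{entropy production} is
\[
\ep(L):=\int_M|v|_g^2\,d\pi\,.
\]
The process is reversible if, and only if, $\ep(L)=0$, and this happens exactly when $b$ is a gradient for the metric $g$ \cite{Ko,JQQ}.

For instance, let $L=\sum_j a_j(x)\,\partial_j^2$ on the torus $\T^d=(\R/2\pi\Z)^d$, and let $m$ be the Lebesgue measure. Then $\rho\,v_j=-\partial_j(a_j\rho)$. If $v=0$, then $\partial_j\log\rho=-\partial_j\log a_j$ for every $j$. Therefore,
\begin{equation}\label{crit}
L\ \text{reversible}\quad\Longrightarrow\quad \partial_i\partial_j\log(a_i/a_j)=0\quad\text{for all } i,j\,.
\end{equation}
In particular, the first operator in \eqref{simple} is not reversible.

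\subsection*{Spectra and tilted spectra}

We say that $P$ is of \emph{Laplace type} if it is the sum of a Laplace--Beltrami operator and of a differential operator of order at most one with smooth complex coefficients. Such an operator has compact resolvent. Denote by $\mathfrak m_P(z)$ the algebraic multiplicity of $z\in\C$, that is, the dimension of the generalized eigenspace $\bigcup_k\ker(P-z)^k$. Two operators $P$, $P'$ are \emph{isospectral} if $\mathfrak m_P=\mathfrak m_{P'}$.

Let $\omega$ be a smooth, closed, complex one-form. The \emph{tilt} of a differential operator $P$ by $\omega$ is defined by
\[
P^\omega u:=e^{-F}\,P(e^Fu)\,,
\]
where $F$ is any local primitive of $\omega$. The map $P\mapsto P^\omega$ preserves sums and products. Adding an exact form to $\omega$ conjugates $P^\omega$ by a smooth non-vanishing function, so that the spectrum of $P^\omega$ depends only on the cohomology class of $\omega$.

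\begin{definition}
Two operators $P$, $P'$ of Laplace type on $M$ are \emph{strongly isospectral} if $P^\omega$ and $(P')^\omega$ are isospectral for every closed complex one-form $\omega$.
\end{definition}

\begin{remark}
Let $\xi_t$ be the diffusion generated by $L$. For real $\omega$, the semigroup of $L^\omega$ weights each path by the exponential of the integral of $\omega$ along it. The principal eigenvalue of $L^\omega$ is therefore
\[
\lim_{t\to\infty}\frac1t\,\log\mathbb E_x\Big[\exp\int_0^t\omega\circ d\xi_s\Big]\,.
\]
Its Legendre transform is the large deviations rate function of the winding numbers of $\xi_t$. Strongly isospectral diffusions thus have the same rate function. Imaginary forms $\omega$ correspond to the Bloch spectra.
\end{remark}

\subsection*{Isospectral diffusions}

A Killing field is a vector field whose flow consists of isometries. If $M$ admits a non-trivial smooth circle action, averaging any metric over the action produces a metric with a non-zero Killing field.

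\begin{theorem}\label{t1}
Assume that $d\ge2$. Let $X$ be a non-zero Killing field of a metric $g$ on $M$, normalized so that $|X|_g\le1$. For a smooth real function $f$ with $\|f\|_\infty<1$, define the diffusion generators
\[
L_f\,u:=\Delta_gu+f\,X^2u\,,\qquad L_f'\,u:=\Delta_gu+X(f\,Xu)\,.
\]
\begin{enumerate}
\item[(a)] The generators $L_f$ and $L_f'$ have the same metric and are strongly isospectral, and $L'_f$ is reversible.
\item[(b)] For all $\epsilon\in(0,1)$ and $R>0$, there exists $f$ such that $\|f\|_\infty\le\epsilon$ and $\ep(L_f)\ge R$.
\end{enumerate}
\end{theorem}

The pair \eqref{simple} corresponds to $X=\partial_1$ on the flat torus. In part (b), the min-max principle for $L'_f$ shows that the $k$-th eigenvalue of $-L_f$ lies between $1-\epsilon$ and $1+\epsilon$ times that of $-\Delta_g$, for every $k$. The large entropy production is thus not the effect of a change of time scale.

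In the second result the reversible process is a Brownian motion.

\begin{theorem}\label{t2}
Fix $d\ge3$ and $0<\epsilon<1$, and set $\theta=x_1+x_3$ on $\T^d$. Let $g$ be the metric whose inverse is
\begin{equation}\label{metric}
g^{-1}=\begin{pmatrix}1+\epsilon\cos\theta&\epsilon\sin\theta\\ \epsilon\sin\theta&1-\epsilon\cos\theta\end{pmatrix}\oplus I_{d-2}\,.
\end{equation}
Then $\Delta_g$ is strongly isospectral to the non-reversible generator
\begin{equation}\label{mart}
L=(1+\epsilon\cos\theta)\,(\partial_1^2+\partial_2^2)+\partial_3^2+\dots+\partial_d^2\,.
\end{equation}
\end{theorem}

The third result shows that reversibility is not preserved even along continuous isospectral families.

\begin{theorem}\label{t3}
There exists a family $(L_s)_{|s|<1}$ of diffusion generators on $\Sph^2\times\Sph^1$, with coefficients real-analytic in $s$ and in space, which has the following properties. All the $L_s$ have the same metric and are strongly isospectral, and $L_s$ is reversible if, and only if, $s=0$.
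\end{theorem}

\subsection*{When irreversibility is audible}

The last result delimits the previous ones.

\begin{theorem}\label{t4}
Let $L=\Delta_g+b$ and $L'=\Delta_{g'}+b'$ be isospectral diffusion generators on $M$, and assume that $L'$ is reversible. Then $L$ is reversible in each of the following cases.
\begin{enumerate}
\item[(a)] $d=1$.
\item[(b)] $b'=0$, and either $d=2$ or $g'=g$. In this case, $b=0$.
\item[(c)] $g'=g$, and $(M,g)$ is a flat torus or has negative sectional curvature.
\end{enumerate}
\end{theorem}

By part (a), the condition $d\ge2$ in Theorem \ref{t1} is necessary. By parts (a) and (b), so is the condition $d\ge3$ in Theorem \ref{t2}, and the two metrics in that theorem have to be different.

\subsection*{Organization of the paper}

In Section \ref{sec3} we state a finite-dimensional criterion for isospectrality and prove Theorem \ref{t1}. Theorems \ref{t2} and \ref{t3} are derived from the same criterion in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6}, which is independent of these, contains the proof of Theorem \ref{t4}. The criterion is proved in Appendix \ref{secA}.

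\section{Proof of Theorem \ref{t1}}\label{sec3}

The section has three parts. We first reduce isospectrality to an identity between characteristic polynomials. We then verify this identity for $L_f$ and $L_f'$. Finally, we bound the entropy production from below by testing the stationary current against oscillating divergence-free fields.

\subsection*{Reduction to matrices}

Let $m$ be a smooth positive measure on $M$. Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces of $C^\infty(M;\C)$ whose union is dense in the Sobolev space $H^1(M)$. Denote by $\Pi_N$ the orthogonal projection onto $V_N$ in $L^2(m)$. The \emph{compression} of a differential operator $P$ is the linear map $P_N:=\Pi_NP|_{V_N}$.

\begin{lemma}\label{l-gal}
Let $P$, $P'$ be operators of Laplace type. If $P_N$ and $P'_N$ have the same characteristic polynomial for every $N$, then $P$ and $P'$ are isospectral.
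\end{lemma}

The proof is given in Appendix \ref{secA}. Note that the lemma requires no relation between the eigenvectors of the two operators.

\subsection*{Equality of the spectra}

In the rest of this section, $m$ is the volume of $g$ normalized to be a probability measure. Gradients, divergences and norms refer to $g$ and $m$. Since the flow of $X$ consists of isometries, $X$ commutes with $\Delta_g$ and is antisymmetric in $L^2(m)$.

\begin{proof}[Proof of Theorem \ref{t1}(a)]
The metric $g_f$ of both generators is given by $g_f^{-1}=g^{-1}+f\,X\otimes X$. As $|X|\le1$,
\begin{equation}\label{ell}
(1-\|f\|_\infty)\,g^{-1}\le g_f^{-1}\le(1+\|f\|_\infty)\,g^{-1}\,.
\end{equation}
The operator $L_f'$ is symmetric in $L^2(m)$, and hence reversible.

Fix a closed complex one-form $\omega$. By Hodge's theorem we may assume that it is harmonic. The flow of $X$ preserves both harmonicity and cohomology classes, so it leaves $\omega$ invariant. By Cartan's formula, the function $\omega(X)$ is then a constant, say $c$. Thus $X^\omega=X+c$. This operator commutes with $\Delta_g^\omega$, and
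\[
L_f^\omega=\Delta_g^\omega+f\,(X+c)^2\,,\qquad (L'_f)^\omega=\Delta_g^\omega+(X+c)\,f\,(X+c)\,.
\]

Let $V_N$ be the sum of the first $N$ eigenspaces of $\Delta_g$. The antisymmetric operator $X$ preserves $V_N$, and therefore commutes with $\Pi_N$. Denote by $A$, $Y$, $F$ the compressions of $\Delta_g^\omega$, of $X+c$ and of the multiplication by $f$, respectively. Then $AY=YA$, and the compressions of the two tilted generators are
\[
A+FY^2\qquad\text{and}\qquad A+YFY\,.
\]
For $s\in\C$, let $Y_s=Y+s$. Since $Y_s$ commutes with $A$,
\[
Y_s\,\big(A+FY_s^2\big)=\big(A+Y_sFY_s\big)\,Y_s\,.
\]
For all but finitely many $s$ the matrix $Y_s$ is invertible, and the two matrices in parentheses have the same characteristic polynomial. By continuity, this also holds for $s=0$. Lemma \ref{l-gal} now gives the result.
\end{proof}

\subsection*{The entropy production}

Let $\pi=\rho\,m$ be the stationary measure of $L_f$. The density $\rho$ is not explicit, but it satisfies a bound which does not involve the derivatives of $f$.

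\begin{assertion}\label{a-rho}
If $\|f\|_\infty\le\epsilon\le1/2$, then $\|\rho-1\|_2\le2\epsilon$.
\end{assertion}

\begin{proof}
The stationary equation is $\Delta_g\rho+X^2(f\rho)=0$. Let $\Pi^\lambda$ be the orthogonal projection onto the eigenspace of $-\Delta_g$ with eigenvalue $\lambda>0$. It commutes with $X$, so that
\[
\lambda\,\Pi^\lambda\rho=X^2\,\Pi^\lambda(f\rho)\,.
\]
On this eigenspace, $\|Xu\|_2\le\|\nabla u\|_2=\sqrt\lambda\,\|u\|_2$. Hence $\|\Pi^\lambda\rho\|_2\le\|\Pi^\lambda(f\rho)\|_2$. Summing the squares over $\lambda>0$ gives
\[
\|\rho-1\|_2\le\|f\rho\|_2\le\epsilon\,\big(1+\|\rho-1\|_2\big)\,,
\]
and the assertion follows.
\end{proof}

The next estimate is an instance of the Cauchy--Schwarz bound on a stationary current in terms of the entropy production, see \cite{DS}.

\begin{assertion}\label{a-cs}
Let $W$ be a smooth vector field such that $\Div W=0$, and let $\psi=X[g(W,X)]$. Then,
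\[
\Big(\int_M f\,\psi\,\rho\,dm\Big)^2\le2\,\|W\|_\infty^2\,\ep(L_f)\,.
\]
\end{assertion}

\begin{proof}
By \eqref{decomp}, the symmetric part of $L_f$ in $L^2(\pi)$ maps $u$ to
\[
\frac1\rho\,\Div(\rho\nabla u)+\frac1\rho\,X(\rho f\,Xu)
=L_fu+\frac1\rho\,g(\nabla\rho,\nabla u)+\frac1\rho\,X(f\rho)\,Xu\,.
\]
Therefore $\rho\,v=-\nabla\rho-X(f\rho)\,X$. Since $W$ and $X$ are divergence free, an integration by parts yields
\[
\int_Mg(W,v)\,d\pi=-\int_MX(f\rho)\,g(W,X)\,dm=\int_Mf\,\psi\,\rho\,dm\,.
\]
By \eqref{ell}, $|v|_g^2\le2\,|v|_{g_f}^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The hypothesis $d\ge2$ enters only through the construction of the test fields.

\begin{assertion}\label{a-W}
There exist a constant $C\ge1$ and smooth divergence-free vector fields $W_n$ such that the functions $\psi_n=X[g(W_n,X)]$ satisfy, for all large $n$,
\[
\|W_n\|_\infty\le C\,,\qquad\|\psi_n\|_\infty\le Cn\,,\qquad\int_M\psi_n^2\,dm\ge\frac{n^2}{C}\,.
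\]
\end{assertion}

\begin{proof}
Fix a point $p$ such that $X(p)\neq0$, and coordinates around $p$ in which $X=\partial_1$. Replacing the coordinate $x_1$ by $x_1+tx_2$ does not change $\partial_1$, so we may assume that $g_{12}(p)=0$. Write $m=J\,dx$, and let $\chi$ be a smooth function with compact support in the chart such that $\chi(p)=1$. Set
\[
B_n=\frac1n\,\chi\,\sin\big(n(x_1+x_2)\big)\,,\qquad
W_n=\frac1J\,\big\{(\partial_2B_n)\,\partial_1-(\partial_1B_n)\,\partial_2\big\}\,.
\]
These fields are divergence free and uniformly bounded. Since $g(W_n,X)=J^{-1}(g_{11}\partial_2B_n-g_{12}\partial_1B_n)$,
\[
\psi_n=-\,n\,\kappa\,\sin\big(n(x_1+x_2)\big)+O(1)\,,\qquad\kappa:=\frac{\chi\,(g_{11}-g_{12})}{J}\,,
\]
uniformly on $M$. This gives the second bound. By the Riemann--Lebesgue lemma, $n^{-2}\int\psi_n^2\,dm$ converges to $\frac12\int\kappa^2\,dm$, which is positive because $\kappa(p)\ne0$.
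\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(b)]
We may assume that $\epsilon\le1/(4C^3)$. Let $f=\epsilon\,\psi_n/(Cn)$, so that $\|f\|_\infty\le\epsilon$. By Assertions \ref{a-rho} and \ref{a-W},
\[
\int_Mf\,\psi_n\,\rho\,dm=\frac{\epsilon}{Cn}\int_M\psi_n^2\,\rho\,dm
\ge\frac{\epsilon}{Cn}\Big(\frac{n^2}C-2\,\epsilon\,C^2n^2\Big)\ge\frac{\epsilon\,n}{2C^2}\,.
\]
By Assertion \ref{a-cs}, $\ep(L_f)\ge\epsilon^2n^2/(8C^6)$, which exceeds $R$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec4}

In the Fourier basis, both operators split into tridiagonal matrices. We show that the products of opposite off-diagonal entries consist of the same four linear factors, paired in two different ways.

\begin{lemma}\label{l-tri}
The characteristic polynomial of a tridiagonal matrix $(T_{jk})$ depends only on the entries $T_{jj}$ and on the products $T_{j,j+1}\,T_{j+1,j}$.
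\end{lemma}

\begin{proof}
The leading principal minors $D_j$ of $z-T$ satisfy $D_0=1$, $D_1=z-T_{11}$ and
\[
D_{j+1}=(z-T_{j+1,j+1})\,D_j-T_{j,j+1}\,T_{j+1,j}\,D_{j-1}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The function $\partial_1\partial_3\log(1+\epsilon\cos\theta)$ does not vanish identically. By \eqref{crit}, the generator \eqref{mart} is not reversible.

The matrix $a=g^{-1}$ in \eqref{metric} is positive definite and has the constant determinant $1-\epsilon^2$. Hence $\Delta_g=\sum_{j,l}\partial_j(a^{jl}\partial_l\,\cdot\,)$. Let $\alpha=(1,-i,0,\dots,0)$ and $q=(1,0,1,0,\dots,0)$, so that $\theta=q\cdot x$ and
\[
a=I_d+\frac\epsilon2\,\big(e^{i\theta}\,\alpha\otimes\alpha+e^{-i\theta}\,\bar\alpha\otimes\bar\alpha\big)\,.
\]
Here and below, the dot denotes the \emph{bilinear} product on $\C^d$. Note that $(\alpha\cdot\xi)(\bar\alpha\cdot\xi)=\xi_1^2+\xi_2^2$ for all $\xi\in\C^d$.

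Every closed complex one-form on $\T^d$ is cohomologous to $\omega=i\,\eta\cdot dx$ for some $\eta\in\C^d$. For $k\in\Z^d$, write $e_k=e^{ik\cdot x}$ and $\xi=k+\eta$. Then,
\begin{align*}
-\Delta_g^\omega\,e_k&=(\xi\cdot\xi)\,e_k+\frac\epsilon2\,\big(\alpha\cdot(\xi+q)\big)(\alpha\cdot\xi)\,e_{k+q}
+\frac\epsilon2\,\big(\bar\alpha\cdot(\xi-q)\big)(\bar\alpha\cdot\xi)\,e_{k-q}\,,\\
-L^\omega\,e_k&=(\xi\cdot\xi)\,e_k+\frac\epsilon2\,(\alpha\cdot\xi)(\bar\alpha\cdot\xi)\,\big(e_{k+q}+e_{k-q}\big)\,.
\end{align*}

Let $m$ be the Lebesgue measure and $V_N$ the span of $\{e_k:|k|\le N\}$. The two compressions are direct sums of tridiagonal matrices, one for each line $k+\Z q$, and they have the same diagonal. Multiply the coefficient of $e_{k+q}$ in the image of $e_k$ by the coefficient of $e_k$ in the image of $e_{k+q}$. For both operators the result is
\[
\frac{\epsilon^2}4\,(\alpha\cdot\xi)\,(\bar\alpha\cdot\xi)\,\big(\alpha\cdot(\xi+q)\big)\,\big(\bar\alpha\cdot(\xi+q)\big)\,.
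\]
The theorem follows from Lemmata \ref{l-tri} and \ref{l-gal}.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{sec5}

We first construct a strongly isospectral family of operators which contain a potential. A Doob transform then turns them into Markov generators.

\subsection*{Complex linear potentials on the sphere}

Let $\Sph^2\subset\R^3$ be the unit sphere, $\Delta$ its Laplacian, and $U_N$ the space spanned by the spherical harmonics of degree at most $N$. For $Q\in\C^3$, denote by $p_N(z;Q)$ the characteristic polynomial of the compression of $\Delta-Q\cdot x$ to $U_N$.

\begin{lemma}\label{l-rot}
The polynomial $p_N(\,\cdot\,;Q)$ depends on $Q\in\C^3$ only through $Q\cdot Q=Q_1^2+Q_2^2+Q_3^2$.
\end{lemma}

\begin{proof}
Fix $z\in\C$. The function $p(Q)=p_N(z;Q)$ is a polynomial in $Q$. The real orthogonal group acts unitarily on $L^2(\Sph^2)$, preserves $U_N$ and commutes with $\Delta$. Thus $p$ is invariant under this group. In particular, $p(t,0,0)$ is even in $t$, and can be written as $\tilde p(t^2)$ for a polynomial $\tilde p$. By invariance, $p(Q)=\tilde p(Q\cdot Q)$ for all $Q\in\R^3$. Both sides are polynomials, so the identity extends to $\C^3$.
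\end{proof}

\subsection*{The deformation}

Denote by $(x,y)$ the points of $\Sph^2\times\Sph^1$, where $\Sph^1=\R/2\pi\Z$, and by $m$ the product of the uniform measures. For $|s|<1$, define the unit vector $c(s)=(s^2,\,0,\,\sqrt{1-s^4})$ and the operator of Laplace type
\[
H_s:=\Delta+(2+x_1)\,\partial_y^2+\sqrt2\,s\,x_2\,\partial_y-c(s)\cdot x\,.
\]

\begin{proposition}\label{p-H}
The operators $H_s$, $|s|<1$, are strongly isospectral.
\end{proposition}

\begin{proof}
Every closed complex one-form is cohomologous to $\omega=i\,\eta\,dy$ for some $\eta\in\C$. Fix $k\in\Z$ and set $\mu=k+\eta$. On functions of the form $u(x)\,e^{iky}$, the operator $H_s^\omega$ acts as $\Delta-2\mu^2-Q\cdot x$, where
\[
Q=\big(\mu^2+s^2\,,\ -\,i\sqrt2\,s\mu\,,\ \sqrt{1-s^4}\,\big)\,.
\]
The parameter $s$ cancels in
\[
Q\cdot Q=(\mu^2+s^2)^2-2s^2\mu^2+1-s^4=\mu^4+1\,.
\]
Let $V_N$ be the span of the functions $u(x)\,e^{iky}$ with $u\in U_N$ and $|k|\le N$. By Lemma \ref{l-rot}, the characteristic polynomial of the compression of $H_s^\omega$ to $V_N$ does not depend on $s$. It remains to apply Lemma \ref{l-gal}.
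\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $E$ be the largest eigenvalue of the self-adjoint operator $\Delta-x_3$ on $\Sph^2$. Let $\phi_0$ be its positive eigenfunction, which is real-analytic, normalized so that $\int\phi_0^2\,dm=1$. Let $O_s$ be the rotation about the $x_2$-axis which maps $c(s)$ to $(0,0,1)$, and set $\phi_s=\phi_0\circ O_s$. Then $\phi_s$ is real-analytic in $(s,x)$ and, viewed as a function on $\Sph^2\times\Sph^1$, satisfies $H_s\phi_s=E\phi_s$. Define
\[
L_su:=\frac1{\phi_s}\,(H_s-E)(\phi_su)
=\Delta u+2\,\nabla\log\phi_s\cdot\nabla u+(2+x_1)\,\partial_y^2u+\sqrt2\,s\,x_2\,\partial_yu\,,
\]
where $\nabla$ is the gradient on $\Sph^2$. This is a diffusion generator whose metric does not depend on $s$. Conjugation by $\phi_s$ commutes with tilting and preserves algebraic multiplicities, and $E$ does not depend on $s$. By Proposition \ref{p-H}, the generators $L_s$ are strongly isospectral.

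Finally, \eqref{decomp} holds for $L_s$ with $\rho=\phi_s^2$ and $v=\sqrt2\,s\,x_2\,\partial_y$. Hence,
\[
\ep(L_s)=2s^2\int\frac{x_2^2}{2+x_1}\,\phi_s^2\,dm\,,
\]
which vanishes if, and only if, $s=0$.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{sec6}

Part (a) follows from an estimate on the eigenvalue equation, part (b) from the heat trace, and part (c) from the wave trace. In the last two cases the drift enters the trace with a definite sign, so that no cancellation can occur.

\subsection*{The circle}

\begin{lemma}\label{l-circle}
A non-reversible diffusion generator on the circle has only finitely many real eigenvalues.
\end{lemma}

\begin{proof}
In the arc-length coordinate, $Lu=u''+bu'$ on $\R/\ell\Z$. Since $L$ is not reversible, $B:=\int_0^\ell b\,dx$ is not zero. All real eigenvalues of $L$ are non-positive. Suppose that $-\lambda$ is one of them, with $\lambda\ge\|b\|_\infty^2$, and let $u$ be a real eigenfunction. Set
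\[
\mathcal E=(u')^2+b\,uu'+\lambda u^2\,.
\]
As $2\sqrt\lambda\,|uu'|\le(u')^2+\lambda u^2$, we have $\mathcal E\ge\frac12[(u')^2+\lambda u^2]>0$ and $|uu'|\le\mathcal E/\sqrt\lambda$. The equation $u''=-bu'-\lambda u$ gives
\[
\mathcal E'=-\,b\,\mathcal E+(\partial_xb)\,uu'\,.
\]
Divide by $\mathcal E$ and integrate over the circle to obtain $|B|\le\ell\,\|\partial_xb\|_\infty/\sqrt\lambda$. The real eigenvalues thus form a bounded set, which is finite because the spectrum is discrete.
\end{proof}

A reversible generator has infinitely many real eigenvalues. This proves part (a).

\subsection*{The heat trace}

Since $L$ need not be self-adjoint, we record why traces are determined by its spectrum.

\begin{lemma}\label{l-lid}
Let $T$ be an operator with smooth kernel which commutes with $L$. Assume that, for each eigenvalue $z$ of $L$, the restriction of $T$ to the generalized eigenspace of $z$ has a single eigenvalue $\tau(z)$. Then $\tr T=\sum_z\mathfrak m_L(z)\,\tau(z)$.
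\end{lemma}

\begin{proof}
The generalized eigenspace of a non-zero eigenvalue $\tau$ of $T$ is finite-dimensional, consists of smooth functions, and is invariant under $L$. It is therefore the sum of the generalized eigenspaces of $L$ for which $\tau(z)=\tau$. The formula now follows from Lidskii's theorem, which states that the trace of a trace class operator is the sum of its eigenvalues counted with algebraic multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(b)]
By Lemma \ref{l-lid}, $\tr e^{tL}=\tr e^{tL'}$ for all $t>0$. Let $b^\flat=g(b,\cdot)$. The operator $L$ is the sum of the Laplacian of the connection $d+\frac12b^\flat$ and of the function $\mathcal V=-\frac12\Div b-\frac14|b|_g^2$. For such an operator, self-adjoint or not, the heat trace has the expansion \cite{Gi}
\[
(4\pi t)^{d/2}\,\tr e^{tL}=\vol_g(M)+t\int_M\Big(\frac16\,\mathrm{Scal}_g+\mathcal V\Big)\,d\vol_g+O(t^2)\,.
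\]
Since $b'=0$, comparing the terms of order $t$ gives
\[
\frac14\int_M|b|_g^2\,d\vol_g=\frac16\int_M\mathrm{Scal}_g\,d\vol_g-\frac16\int_M\mathrm{Scal}_{g'}\,d\vol_{g'}\,.
\]
The right-hand side vanishes if $g'=g$. It also vanishes if $d=2$, by the Gauss--Bonnet theorem. Hence $b=0$.
\end{proof}

\subsection*{The wave trace}

Assume the hypotheses of part (c). Let $C(t)u$ be the solution at time $t$ of $\partial_t^2w=Lw$ with $w(0)=u$ and $\partial_tw(0)=0$. For $\varphi\in C_c^\infty((0,\infty))$, set
\[
T_\varphi=\int\varphi(t)\,C(t)\,dt\,.
\]
This operator commutes with $L$, and it has a smooth kernel because $L^kT_\varphi=T_\varphi L^k=T_{\varphi^{(2k)}}$ is bounded in $L^2$ for every $k$. On the generalized eigenspace of $-\lambda$, its only eigenvalue is $\int\varphi(t)\cos(t\sqrt\lambda)\,dt$. Define $T'_\varphi$ in the same way from $L'$. By Lemma \ref{l-lid},
\begin{equation}\label{wave}
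\tr T_\varphi=\tr T'_\varphi\,.
\end{equation}

Let $\widetilde M$ be the universal cover of $M$, $\Gamma$ its group of deck transformations, and $r=r(x,y)$ the distance in $\widetilde M$. The curvature is non-positive, so the exponential maps of $\widetilde M$ are diffeomorphisms and Hadamard's parametrix exists for all times. We refer to \cite[Section 17.4]{Ho} for the construction, which allows arbitrary lower order terms, and to \cite{Be} for its use on the universal cover. It states that, for $N$ large enough and $t>0$, the kernel of the lift of $C(t)$ is
\begin{equation}\label{had}
\sum_{\nu=0}^Nu_\nu(x,y)\;t\;\chi_+^{\nu-(d+1)/2}(t^2-r^2)+\mathcal R(t,x,y)\,.
\end{equation}
In this formula $\chi_+^a(s)=s_+^a/\Gamma(a+1)$, extended analytically in $a$, the functions $u_\nu$ are smooth, and $\mathcal R$ is continuous. The first transport equation gives
\begin{equation}\label{u0}
u_0(x,y)=c_d\,\Theta(x,y)^{-1/2}\,\exp\Big(\frac12\int_x^yb^\flat\Big)\,.
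\end{equation}
Here $c_d>0$ depends only on $d$, the integral is taken along the geodesic, and $\Theta(x,y)=\Theta(y,x)>0$ is the Jacobian of the exponential map. The kernel on $M$ is obtained by replacing $y$ with $\gamma y$ and summing over $\gamma\in\Gamma$. By finite speed of propagation, only finitely many terms contribute on bounded time intervals.

\begin{proposition}\label{p-xray}
The integral of $b^\flat$ along every closed geodesic of $M$ vanishes.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the space of non-trivial geodesic loops. It consists of the pairs $(x,\gamma)$, with $x\in\widetilde M$ and $\gamma\in\Gamma\setminus\{1\}$, modulo the relation $(x,\gamma)\sim(\sigma x,\sigma\gamma\sigma^{-1})$, $\sigma\in\Gamma$. It covers $M$, and we equip it with the lifted volume. Consider the smooth functions
\[
r=r(x,\gamma x)\,,\qquad\Theta=\Theta(x,\gamma x)\,,\qquad\beta=\int_x^{\gamma x}b^\flat
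\]
on $\mathcal G$. The sublevel sets of $r$ are compact. The reversal $(x,\gamma)\mapsto(x,\gamma^{-1})$ preserves $r$, $\Theta$ and the volume, and changes the sign of $\beta$. The analogue of $\beta$ for $L'$ vanishes, since $b'$ is a gradient.

By the first variation formula, the critical points of $r$ are the closed geodesics. Their lengths form a discrete set. Fix such a length $\ell$, and let $\mathcal C$ be the critical set at level $\ell$. On a flat torus $r$ is locally constant, and $\mathcal C$ has codimension $n=0$. In negative curvature, $\mathcal C$ is a finite union of circles, of codimension $n=d-1$, and the second variation formula shows that the transverse Hessian of $r$ is positive definite.

Let $I\subset(0,\infty)$ be a compact interval which contains $\ell$ in its interior and contains no other length. Fix a smooth function $\zeta$ supported in the interior of $I$, with $\zeta(\ell)=1$, and take $\varphi(t)=\zeta(t)\,e^{-i\tau t}$ with $\tau\to+\infty$. For $t,r>0$ we have $\chi_+^a(t^2-r^2)=(t+r)^a\chi_+^a(t-r)$, and the Fourier transform of $\chi_+^a$ at $\tau>0$ is $(i\tau)^{-a-1}$. Hence,
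\[
\int\varphi(t)\,t\,\chi_+^a(t^2-r^2)\,dt=e^{-i\tau r}\,(i\tau)^{-a-1}\,\big\{\zeta(r)\,r\,(2r)^a+O(\tau^{-1})\big\}
\]
for $r\in I$, where the bound on the error also holds for its derivatives in $r$. For $r$ away from the support of $\zeta$, the left-hand side decays faster than any power of $\tau$. The contribution of $\mathcal R$ tends to zero by the Riemann--Lebesgue lemma.

Insert \eqref{had} and \eqref{u0} in \eqref{wave}, and symmetrize under reversal. We obtain
\[
\tau^{(d-1)/2}\int_{\mathcal G}e^{-i\tau r}\,\Big\{\zeta(r)\,r^{(1-d)/2}\,\Theta^{-1/2}\,\big(\cosh(\beta/2)-1\big)+\frac{\sigma_\tau}\tau\Big\}\,d\vol=o(1)\,,
\]
where the functions $\sigma_\tau$ are supported in $r^{-1}(I)$ and are bounded, uniformly in $\tau$, in every $C^k$. By the method of stationary phase, the absolute value of the left-hand side is
\[
\tau^{(d-1-n)/2}\,\Big\{\int_{\mathcal C}\big(\cosh(\beta/2)-1\big)\,w+o(1)\Big\}\,,
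\]
where $w$ is a smooth positive density on $\mathcal C$. Indeed, all the components of $\mathcal C$ have the same codimension, critical value and signature, so they contribute with the same phase. As $n\le d-1$, the integral over $\mathcal C$ must vanish. Its integrand is continuous and non-negative, and therefore $\beta=0$ on $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}(c)]
On a closed manifold of negative sectional curvature, a smooth one-form whose integral along every closed geodesic vanishes is exact \cite{CS}. By Proposition \ref{p-xray}, $b$ is a gradient in this case.

Suppose that $M=\R^d/\Lambda$ is a flat torus, and write $b=\sum_k\hat b(k)\,e^{ik\cdot x}$, where $k$ ranges over the dual lattice. By Proposition \ref{p-xray}, for all $h\in\Lambda$ and all $x$,
\[
0=\int_0^1b(x+th)\cdot h\,dt=\sum_{k\,:\,k\cdot h=0}\big(\hat b(k)\cdot h\big)\,e^{ik\cdot x}\,.
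\]
Thus $\hat b(k)\cdot h=0$ whenever $k\cdot h=0$. The lattice vectors orthogonal to $k$ span $k^\perp$. Hence $\hat b(0)=0$, and $\hat b(k)$ is a multiple of $k$ for $k\ne0$. This means that $b$ is a gradient.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l-gal}}\label{secA}

The lemma is a consequence of the convergence of Galerkin approximations for non-self-adjoint eigenvalue problems \cite{BO}. We include the short argument.

Choose $c>0$ so large that the form $\mathfrak a(u,w)=\langle(c-P)u,w\rangle_{L^2(m)}$, which is bounded on $H^1$, satisfies
\[
\operatorname{Re}\,\mathfrak a(u,u)\ge\delta\,\|u\|_{H^1}^2
\]
for some $\delta>0$, and that the same holds for $P'$. Then $c-P$ and $c-P_N$ are invertible. Set
\[
G=(c-P)^{-1}\,,\qquad G_N=(c-P_N)^{-1}\,\Pi_N\,,
\]
and define $G'$, $G'_N$ in the same way. For $h\in L^2(m)$, we have $\mathfrak a(Gh-G_Nh,w)=0$ for all $w\in V_N$. By coercivity and boundedness of $\mathfrak a$, there is a constant $C$, independent of $N$ and $h$, such that
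\[
\|Gh-G_Nh\|_{H^1}\le C\,\inf_{w\in V_N}\|Gh-w\|_{H^1}\,.
\]
By elliptic regularity, $G$ maps the unit ball of $L^2$ into a bounded subset of $H^2$, which is relatively compact in $H^1$. The right-hand side thus tends to zero uniformly over this ball. Hence $G_N\to G$ in operator norm on $L^2(m)$, and likewise $G'_N\to G'$.

The point $c$ is an eigenvalue of neither operator. Fix $z\ne c$, and a closed disk $D$ centered at $(c-z)^{-1}$ which does not contain $0$ and meets the spectra of $G$ and $G'$ at most at its center. The Riesz projection of $G$ associated to $D$ has rank $\mathfrak m_P(z)$. The Riesz projections of $G_N$ converge to it in norm, and so have the same rank for large $N$. Therefore, for large $N$, $\mathfrak m_P(z)$ is the number of roots $\lambda$ of the characteristic polynomial of $P_N$, counted with multiplicity, such that $(c-\lambda)^{-1}\in D$. The same holds for $P'$. Since the characteristic polynomials agree, $\mathfrak m_P(z)=\mathfrak m_{P'}(z)$. \qed

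\end{document}
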